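\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{slemma}[subsubsection]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lb}{\overline{\Lambda}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[Noether numbers over the integers]
{Noether numbers for integral representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field, the invariants of a finite group $G$ acting on $n$ variables are generated
in degrees at most $\max\{|G|,n(|G|-1)\}$, by a theorem of Symonds.
We show that this bound fails over the integers. For the single group $\Z/4\times\Z/4$,
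the largest Noether number of a lattice of rank $n$ is doubly exponential in a power of $n$.
We also determine all Noetherian rings over which Symonds' bound holds.
\end{abstract}

\maketitle

\section*{Introduction}

The search for degree bounds in the invariant theory of finite groups began with Noether \cite{noether}.
Over a field the search has a satisfactory end: Symonds \cite{symonds} proved that
the invariants of a finite group $G$ acting linearly on $n$ variables are generated in degrees at most
\begin{equation}\tag{$*$}\label{bound}
\max\{|G|,\ n(|G|-1)\}.
\end{equation}
The same expression is known to be a bound over more general rings under additional hypotheses
(see below). To our knowledge, it has remained open whether it is a bound in general,
even for subgroups of $GL_n(\Z)$. In this paper we show that it is not, and that no bound
polynomial in $n$ can replace it. For each prime $p$ and for $G=\Z/p^2\times\Z/p^2$,
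we construct $\Z G$-lattices of rank at most $n$ whose rings of invariants need a generator of degree at least
$$2^{2^{c\sqrt n}},$$
where $c>0$ depends only on $p$ and $n$ is large. There is also a doubly exponential upper bound.
Over $\Z[i]$ and $\F_2[t]$ the lower bound already holds for the Klein four group.
Finally, \eqref{bound} is valid for all finite groups over a Noetherian ring
if and only if that ring is a finite product of fields and $\Q$-algebras.

Some definitions are needed. Let $\Lambda$ be a commutative ring and $G$ a finite group.
A {\it $\Lambda G$-lattice} is a $\Lambda G$-module $W$ which is free of finite rank over $\Lambda$.
The group acts on the symmetric algebra $S(W)$, a polynomial ring with $W$ as its module of linear forms.
A homogeneous invariant is {\it indecomposable} if it is not in the $\Lambda$-algebra generated by
the invariants of smaller degree. The {\it Noether number} $\beta(W)$ is the supremum of the degrees
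of the indecomposable elements of $S(W)^G$. We write $\beta_\Lambda(G,n)$ for the supremum of $\beta(W)$
over the lattices of rank at most $n$. A monomial {\it appears} in a polynomial when its coefficient is not zero.

If $|G|$ is invertible in $\Lambda$, then $\beta(W)\le|G|$, by results of Fleischmann \cite{fleischmann}
and Fogarty \cite{fogarty}. Richman \cite{richman} showed that over a field whose characteristic
divides $|G|$ every bound must involve $n$. For permutation representations, G\"obel \cite{goebel} gave a
bound quadratic in $n$ which is valid over every ring. The result closest to our question is due to
Mundelius \cite{mundelius}, who proved \eqref{bound} over a Noetherian domain under the hypothesis that
$S(W)^G$ is Cohen-Macaulay. Our examples show that this hypothesis cannot be omitted.
For background see \cite{DK}, and for recent counterexamples to other conjectures on Noether numbers,
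over fields, see \cite{anwar}.

Part of our argument resembles the computation by Sezer and Shank \cite{SS} of the Noether numbers of the
indecomposable modular representations of the Klein four group. These representations include the Heller translates of the trivial module.
To prove that an invariant is indecomposable, they select one of its monomials and exclude every way of factoring it.
Their tool is a collection of rules saying that, if one monomial appears in an invariant, then a neighbouring
monomial must also appear. Iterating the rules gives a chain of monomials ending in a contradiction.
In \cite{SS} the Noether numbers obtained are linear in the dimension, as Symonds' theorem requires.
We show that, over $\Z$, Heller translates can be glued so as to impose any prescribed linear rules of this kind.
The chains can then be made very long.

We borrow three ideas. Extending a module by cocycles, in order to control its invariants,
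is a technique of Kemper \cite{kemper}. For an action by translations, the invariants which are linear in the translated
variables are syzygies; this is familiar from work on Hilbert's fourteenth problem such as \cite{roberts}.
Syzygies of large degree are obtained by making binomials simulate a counting machine, an idea of
Mayr and Meyer \cite{MM} which was developed by Bayer and Stillman \cite{BS}.

The paper is arranged as follows. Section~\ref{prelim} records the facts we need about Heller translates
for $\Z/q\times\Z/q$. In section~\ref{syz} we attach a lattice to an arbitrary matrix of linear forms,
and prove that indecomposable syzygies of the matrix give indecomposable invariants (Theorem~\ref{main}).
In section~\ref{exp} we apply this to an explicit matrix. The outcome is a self-contained counterexample
to \eqref{bound} over $\Z$ (Remark~\ref{example-Z}) and the classification of the Noetherian rings over which
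\eqref{bound} holds (Theorem~\ref{rings}). The doubly exponential lower and upper bounds are
Corollary~\ref{dexp-cor} and Theorem~\ref{upper}, proved in section~\ref{dexp}.

\section{Preliminaries}\label{prelim}

Unless we say otherwise, $\Lambda$ is a commutative ring, $\m$ is a maximal ideal containing a prime number $p$,
and $q>1$ is a power of $p$ such that
\begin{equation}\label{hyp}
\m\neq\m^2+q\Lambda .
\end{equation}
If $\m\ne\m^2$, then \eqref{hyp} holds with $q=p^2$. This covers $\Lambda=\Z$ and $\m=(p)$.
For $\Lambda=\Z[i]$ with $\m=(1+i)$, and for $\Lambda=\F_2[t]$ with $\m=(t)$, we may take $q=2$.
Define $k:=\Lambda/\m$ and $G:=\langle\sigma_1,\sigma_2\rangle\cong\Z/q\times\Z/q$.

Choose an ideal $J$ with $\m^2+q\Lambda\subseteq J\subset\m$ and $\dim_k\m/J=1$, and choose $\pi\in\m\setminus J$.
Define $\Lb:=\Lambda/J$. In $\Lb$ we have $q=0$ and $\pi^2=0$, and multiplication by $\pi$ induces an
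injection $k\to\Lb$. For abelian groups $M$ and $R$, we abbreviate $M\otimes_\Z R$ to $M_R$.

Let $F_\bullet\to\Z$ be the tensor product of the periodic resolutions for $\langle\sigma_1\rangle$ and
$\langle\sigma_2\rangle$. Thus $F_d$ is the free $\Z G$-module on the symbols $e_{ij}$ with $i,j\ge0$ and $i+j=d$, and
$$\partial e_{ij}=\alpha_i(\sigma_1)e_{i-1,j}+(-1)^i\alpha_j(\sigma_2)e_{i,j-1}.$$
Here $\alpha_i(\sigma)$ is $\sigma-1$ for $i$ odd and $1+\sigma+\cdots+\sigma^{q-1}$ for $i$ even,
and terms with a negative index are omitted. Given an integer $r\ge2$, define
$$Y:=\partial F_{2r-3}\subset F_{2r-4},\qquad M:=\Hom_\Z(Y,\Z).$$
These are integral forms of the Heller translates $\Omega^{2r-3}(k)$ and $\Omega^{3-2r}(k)$.
The exact sequence $0\to Y\to F_{2r-4}\to\cdots\to F_0\to\Z\to0$ shows that both have rank
\begin{equation}\label{rankY}
N:=(r-1)q^2-1 .
\end{equation}
We write $\langle w,y\rangle$ for the $G$-invariant pairing between $M$ and $Y$.

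\begin{lemma}\label{coh}
\begin{enumerate}
\item[(i)] The space $H^1(G,M_k)$ has dimension $2r-1$. The map $H^1(G,M_k)\to H^1(G,M_{\Lb})$
induced by multiplication by $\pi$ is injective.
\item[(ii)] There are cocycles $\xi_1,\ldots,\xi_r\colon G\to M$ whose classes in $H^1(G,M_k)$
are linearly independent over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be an abelian group with trivial action. Since $Y$ is free over $\Z$, we have $M_R=\Hom_\Z(Y,R)$.
Dimension shifting gives isomorphisms, natural in $R$,
$$H^1(G,M_R)\cong\Ext^1_{\Z G}(Y,R)\cong H^{2r-2}(G,R).$$
The element $\alpha_i(\sigma)$ acts on $R$ as $0$ for $i$ odd and as $q$ for $i$ even.
Therefore, if $qR=0$, every differential of $\Hom_{\Z G}(F_\bullet,R)$ vanishes and
$H^{2r-2}(G,R)\cong R^{2r-1}$, naturally in $R$. Taking $R=k$ and $R=\Lb$ proves (i).

If $i$ and $j$ are both even, the cochain dual to $e_{ij}$ is a cocycle with values in $\Z$.
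There are $r$ such pairs with $i+j=2r-2$. Their classes map to distinct standard basis vectors of $k^{2r-1}$,
which proves (ii).
\end{proof}

\begin{lemma}\label{scalar}
Each $\psi\in\End_{kG}(M_k)$ acts on $H^1(G,M_k)$ as multiplication by a scalar $\varepsilon(\psi)\in k$.
If $\psi$ factors through the trivial module $k$, then $\varepsilon(\psi)=0$.
\end{lemma}

\begin{proof}
The complex $F_\bullet\otimes k$ is a free resolution of $k$, so $M_k$ is isomorphic to $\Omega^{3-2r}(k)$
in the stable module category. The Heller operator is a self-equivalence of this category
(see \cite[\S 2.1]{benson}), and the stable endomorphism ring of $k$ is $k$.
Hence $\psi$ is the sum of a scalar and a map which factors through a projective module.
The second summand induces zero on $H^1$.

If $\psi$ factors through $k$, then the induced map on $H^1(G,M_k)$ has rank at most $\dim H^1(G,k)=2$.
Since $2r-1>2$, the scalar is zero.
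\end{proof}

The map $\varepsilon$ is $k$-linear and sends the identity to $1$.
The next lemma, which is an argument of Schmid \cite{schmid}, lets us pass to larger groups.

\begin{lemma}\label{induce}
If $G$ is a subgroup of a finite group $H$, then $\beta_\Lambda(H,[H:G]n)\ge\beta_\Lambda(G,n)$.
\end{lemma}

\begin{proof}
Let $W$ be a $\Lambda G$-lattice and let $U=\bigoplus_{h\in H/G}hW$ be the induced lattice.
The projection $U\to W$ is $G$-equivariant, and gives a homomorphism of graded algebras $S(U)^H\to S(W)^G$.
If $f\in S(W)^G$ is homogeneous of positive degree, then $\sum_{h\in H/G}hf$ maps to $f$.
So the homomorphism is onto and $\beta(U)\ge\beta(W)$.
\end{proof}

\section{Invariants from Syzygies}\label{syz}

Let $A=(A_{ij})$ be an $r\times m$ matrix, with $r\geq2$, whose entries are linear forms in
$\Z[x]:=\Z[x_1,\ldots,x_\ell]$. A {\it syzygy} of $A$ over a ring $R$ is a vector $c\in R[x]^m$ with $Ac=0$.
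It has degree $d$ if all of its entries are homogeneous of degree $d$.
A homogeneous syzygy over $\Z$ is {\it indecomposable over $k$} if its image in $k[x]^m$ is not a
$k[x]$-linear combination of syzygies over $k$ of smaller degree.

Take $Y$, $M$ and $\xi_1,\ldots,\xi_r$ as in section~\ref{prelim}, with $r$ the number of rows of $A$.
Let $Y^{(1)},\ldots,Y^{(m)}$ be copies of $Y_\Lambda$, and write $y^{(j)}$ for the copy of $y$ in $Y^{(j)}$.
Define a free $\Lambda$-module
$$W_A:=M_\Lambda\oplus Y^{(1)}\oplus\cdots\oplus Y^{(m)}\oplus\Lambda x_1\oplus\cdots\oplus\Lambda x_\ell .$$
Let $g\in G$ act on $M_\Lambda$ in the given way, fix each of $x_1,\ldots,x_\ell$, and act on $Y^{(j)}$ by
\begin{equation}\label{action}
g\cdot y^{(j)}:=(gy)^{(j)}+\pi\sum_{i=1}^r\langle\xi_i(g),gy\rangle A_{ij}.
\end{equation}
This is a group action, because the cocycle identity gives
$$\langle\xi_i(gh),ghy\rangle=\langle\xi_i(g),ghy\rangle+\langle\xi_i(h),hy\rangle.$$
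By \eqref{rankY},
\begin{equation}\label{rankW}
\operatorname{rank}W_A=\ell+(m+1)\bigl((r-1)q^2-1\bigr).
\end{equation}

Choose a basis $y_1,\ldots,y_N$ of $Y$ and let $w_1,\ldots,w_N$ be the dual basis of $M$.
For $\psi\in\End_\Lambda(M_\Lambda)$, define the quadratic form
$$Q_j(\psi):=\sum_{t=1}^N\psi(w_t)\,y_t^{(j)}\in S(W_A).$$
It does not depend on the choice of basis. We write $Q_j$ for $Q_j(\mathrm{id})$.
Since $(gy_t)$ and $(gw_t)$ are again dual bases, \eqref{action} gives
\begin{equation}\label{Qaction}
g\cdot Q_j(\psi)=Q_j(g\psi g^{-1})+\pi\sum_{i=1}^rA_{ij}\,(g\psi g^{-1})\bigl(\xi_i(g)\bigr).
\end{equation}
For $c\in\Z[x]^m$, define
$$f_c:=c_1Q_1+\cdots+c_mQ_m .$$
Then $g\cdot f_c-f_c=\pi\sum_i(Ac)_i\,\xi_i(g)$. Therefore $f_c$ is invariant whenever $c$ is a syzygy of $A$.

\begin{theorem}\label{main}
Suppose $c$ is a homogeneous syzygy of $A$ over $\Z$ which is indecomposable over $k$.
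Then $f_c$ is indecomposable in $S(W_A)^G$. In particular, $\beta(W_A)\ge\deg(c)+2$.
\end{theorem}

The proof is given in subsection~\ref{main-proof}.

\begin{remark}
The second term of \eqref{action} vanishes modulo $\m$. So $W_A\otimes_\Lambda k$ is a direct sum of Heller translates
and trivial modules, and it depends only on the size of $A$ and the number of variables.
The entries of $A$ first become visible modulo $\m^2$. This is why Theorem~\ref{main} does not conflict with Symonds' theorem.
\end{remark}

\subsection{\rm The Proof of Theorem~\ref{main}}\label{main-proof}
\hfil

\medskip
A monomial in the variables $w_t$, $y_t^{(j)}$, $x_i$ has a {\it $w$-degree} and a {\it $y$-degree},
namely its total degrees in the first and in the second set of variables. The group action preserves the $w$-degree.
For $f\in S(W_A)$, let $f_d$ denote the component of $y$-degree $d$. Modulo $\m$ the action also preserves
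the $y$-degree, so the components of an invariant are invariant modulo $\m$.
A bar denotes reduction modulo $\m$.

Let $f$ be an invariant of $w$-degree one. There is a unique expression
$$f_1=\sum_{j=1}^m\sum_{\mu}\mu\,Q_j(\psi_{j,\mu}),$$
where $\mu$ runs over the monomials in $x_1,\ldots,x_\ell$ and $\psi_{j,\mu}\in\End_\Lambda(M_\Lambda)$.
By \eqref{Qaction}, each $\overline\psi_{j,\mu}$ commutes with $G$. Using Lemma~\ref{scalar},
define $\Phi(f)\in k[x]^m$ by
$$\Phi(f)_j:=\sum_\mu\varepsilon(\overline\psi_{j,\mu})\,\mu .$$
The map $\Phi$ is additive, it lowers degrees by two, and $\Phi(f_c)=\overline c$.

\begin{slemma}\label{forced}
For every invariant $f$ of $w$-degree one, $A\,\Phi(f)=0$.
\end{slemma}

\begin{proof}
We work over $\Lb$ and compare the components of $y$-degree zero in the equation $g\cdot f=f$.
A term of $f_d$ contributes only if each of its $d$ factors $y_t^{(j)}$ is replaced by the second
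summand of \eqref{action}. Since $\pi^2=0$, there is no contribution for $d\ge2$.
Hence, by \eqref{Qaction},
$$g\cdot f_0-f_0+\pi\sum_{i,j,\mu}\mu A_{ij}\,\overline\psi_{j,\mu}\bigl(\xi_i(g)\bigr)=0
\qquad\text{for all } g\in G,$$
in $M_{\Lb}\otimes\Z[x]$. Thus the cocycle
$$g\longmapsto\sum_{i,j,\mu}\mu A_{ij}\,\overline\psi_{j,\mu}\bigl(\xi_i(g)\bigr)\in M_k\otimes\Z[x]$$
becomes a coboundary after multiplication by $\pi$. Applying Lemma~\ref{coh}(i) to the coefficient of each
monomial in $x_1,\ldots,x_\ell$, we find that its class in $H^1(G,M_k)\otimes_k k[x]$ is already zero.
By Lemma~\ref{scalar}, this class is
$$\sum_{i=1}^r[\xi_i]\otimes\sum_{j=1}^mA_{ij}\Phi(f)_j .$$
The classes $[\xi_i]$ are linearly independent, so each inner sum vanishes.
\end{proof}

\begin{slemma}\label{product}
If $h$ and $f$ are invariants of $w$-degrees zero and one respectively, then
$\Phi(hf)=\overline h_0\,\Phi(f)$.
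\end{slemma}

\begin{proof}
We have $(hf)_1=h_0f_1+h_1f_0$ with $h_0\in\Lambda[x]$. The first summand contributes $\overline h_0\Phi(f)$.
Both $\overline h_1$ and $\overline f_0$ are invariant. Therefore $\overline h_1\overline f_0$ is a sum of
expressions $\mu\,w\,y^{(j)}$ with $w\in (M_k)^G$ and $y\in (Y_k)^G$. Now $w\,y^{(j)}=Q_j(\psi)$ for the endomorphism
$\psi(w')=\langle w',y\rangle w$. This $\psi$ is a composite of $G$-maps $M_k\to k\to M_k$,
so $\varepsilon(\psi)=0$ by Lemma~\ref{scalar}. Hence the second summand contributes nothing.
\end{proof}

To finish the proof, assume that $f_c$ is a polynomial in homogeneous invariants of degree less than $\deg(c)+2$.
We may split these invariants according to $w$-degree. Taking components of $w$-degree one gives
$f_c=\sum_\nu h^{(\nu)}f^{(\nu)}$, where each $h^{(\nu)}$ is an invariant of $w$-degree zero, and each
$f^{(\nu)}$ is a homogeneous invariant of $w$-degree one and of degree less than $\deg(c)+2$.
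By Lemma~\ref{product},
$$\overline c=\sum_\nu\overline{h^{(\nu)}_0}\,\Phi\bigl(f^{(\nu)}\bigr).$$
By Lemma~\ref{forced}, each non-zero $\Phi(f^{(\nu)})$ is a syzygy over $k$ of degree less than $\deg(c)$.
This contradicts the hypothesis on $c$, and Theorem~\ref{main} follows.

\section{The Exponential Case}\label{exp}

In this section we use a matrix whose columns are the moves of a binary counter with $s\ge1$ digits.
The variables are $a,b,z,u_1,\ldots,u_s,v_1,\ldots,v_s$. One may think of $u_i$ and $v_i$ as recording that digit $i$
is $0$ or $1$, and of each increment as turning one $a$ into a $b$.
Label the standard basis of a free module of rank $2s+2$ by $P_0,\ldots,P_s,R_0,\ldots,R_s$.
Let $A_s$ be the matrix with the following $3s+3$ columns, where $1\le i\le s$:
$$
\begin{array}{llll}
\text{start:}& -zR_s, \qquad\qquad&\text{check}_i\text{:}& u_iR_i-u_iR_{i-1},\\
\text{step:}& aR_0-bP_0, &\text{set}_i\text{:}& u_iP_{i-1}-v_iR_{i-1},\\
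\text{stop:}& zP_s, &\text{carry}_i\text{:}& v_iP_{i-1}-u_iP_i .
\end{array}
$$

\begin{theorem}\label{counter}
The matrix $A_s$ has a syzygy over $\Z$, of degree $2^s+s$, which is indecomposable over every field.
\end{theorem}

We prove this in subsection~\ref{counter-proof}.
Together with Theorem~\ref{main} and \eqref{rankW}, it yields our first lower bound.

\begin{corollary}\label{exp-cor}
For each $s\ge1$, there is a $\Lambda G$-lattice of rank
$$(2s+3)+(3s+4)\bigl((2s+1)q^2-1\bigr)$$
with an indecomposable invariant of degree $2^s+s+2$.
In particular, $\beta_\Lambda(G,n)$ is not bounded by any polynomial in $n$.
\end{corollary}

\begin{remark}\label{example-Z}
Take $\Lambda=\Z$, $\pi=2$, $q=4$ and $s=20$. We obtain an action of $\Z/4\times\Z/4$ on a polynomial ring over $\Z$ in
$41963$ variables, with an indecomposable invariant of degree $1048598$.
The value of \eqref{bound} is $15\cdot41963=629445$. So the Noether number of this lattice exceeds its
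Noether number over every field.
\end{remark}

\begin{remark}
Take $\Lambda=\Z[i]$ or $\F_2[t]$, with $q=2$ and $s=14$. We obtain a lattice of rank $5321$ for the Klein four group,
with an indecomposable invariant of degree $16400$. The value of \eqref{bound} is $15963$.
\end{remark}

\begin{theorem}\label{rings}
For an arbitrary non-zero Noetherian commutative ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\beta_\Lambda(H,n)\le\max\{|H|,n(|H|-1)\}$ for every finite group $H$ and every $n$;
\item[(b)] for every finite group $H$, the function $\beta_\Lambda(H,n)$ is bounded by a polynomial in $n$;
\item[(c)] $\Lambda$ is a finite direct product of rings, each of which is a field or contains $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rings of invariants are compatible with finite products of coefficient rings. So (c) implies (a),
by Symonds' theorem \cite{symonds} for fields and Noether's bound \cite{noether,fleischmann} for $\Q$-algebras.
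Clearly (a) implies (b).

Assume (b), and let $\m$ be a maximal ideal with residue characteristic $p>0$. If $\m\neq\m^2$,
then \eqref{hyp} holds with $q=p^2$, and Corollary~\ref{exp-cor} contradicts (b). Hence $\m=\m^2$.
Being finitely generated, $\m$ is generated by an idempotent, and so the field $\Lambda/\m$ is a direct factor of $\Lambda$.
In particular $\m$ is a minimal prime, so there are only finitely many such ideals.
After the corresponding factors are removed, every prime number is a unit in the ring that remains. This proves (c).
\end{proof}

\subsection{\rm The Proof of Theorem~\ref{counter}}\label{counter-proof}
\hfil

\medskip
By a {\it vertex} we mean an expression $\mu X$, where $\mu$ is a monomial and $X$ is one of the symbols $P_i$, $R_i$.
By an {\it edge} we mean a pair consisting of a monomial $\nu$ and a column of $A_s$.
The product of $\nu$ and the column has the form $(\text{tail})-(\text{head})$, where the tail and the head are vertices,
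except that a start edge has no tail and a stop edge has no head. An edge {\it leaves} its tail and {\it enters} its head.
A vector of $3s+3$ polynomials is a linear combination of edges. It is a syzygy precisely when, at every vertex,
the coefficients of the entering edges and of the leaving edges have the same sum.

Call a monomial $\mu$, or a vertex $\mu X$, {\it admissible} if $\mu$ has degree at most one in each pair $\{u_i,v_i\}$.
If the tail of an edge is admissible then so is its head.

\begin{slemma}\label{chain}
At most one edge enters an admissible vertex, and at most one edge leaves it.
Hence, if an edge entering an admissible vertex appears in a syzygy over any field, then there is an edge leaving that vertex,
and it appears with the same coefficient.
\end{slemma}

\begin{proof}
An edge is determined by its column together with either its head or its tail. Inspecting the columns, we find only two
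situations in which more than one column is available. The vertex $\mu P_{i-1}$ is left by a set$_i$ edge if $u_i$ divides $\mu$,
and by a carry$_i$ edge if $v_i$ divides $\mu$. The vertex $\mu R_{i-1}$ is entered by a check$_i$ edge if $u_i$ divides $\mu$,
and by a set$_i$ edge if $v_i$ divides $\mu$. An admissible monomial is not divisible by both $u_i$ and $v_i$.
\end{proof}

Thus there is a unique directed path from each admissible vertex. We say that it {\it fails}
if it reaches a vertex which no edge leaves.

\begin{slemma}\label{run}
Let $0\le i\le s$, and let $\mu$ be an admissible monomial divisible by none of $v_1,\ldots,v_i$.
If $u_1\cdots u_ia^{2^i}$ divides $\mu$, then the path from $\mu R_i$ reaches $\mu(b/a)^{2^i}P_i$.
Otherwise the path fails.
\end{slemma}

\begin{proof}
We use induction on $i$. Only a step edge can leave $\mu R_0$, and there is one exactly when $a$ divides $\mu$.
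This settles the case $i=0$.

Suppose $i>0$ and put $\rho:=(b/a)^{2^{i-1}}$. If $u_i$ does not divide $\mu$, then no edge leaves $\mu R_i$.
If it does, the path proceeds as follows:
$$\mu R_i\xrightarrow{\text{check}_i}\mu R_{i-1}\dashrightarrow\mu\rho P_{i-1}
\xrightarrow{\text{set}_i}\frac{\mu\rho v_i}{u_i}R_{i-1}\dashrightarrow
\frac{\mu\rho^2v_i}{u_i}P_{i-1}\xrightarrow{\text{carry}_i}\mu\rho^2P_i .$$
The broken arrows are applications of the induction hypothesis. The path fails during the first unless
$u_1\cdots u_{i-1}a^{2^{i-1}}$ divides $\mu$. It fails during the second unless, in addition, $a^{2^{i-1}}$ divides $\mu\rho$.
These conditions together say that $u_1\cdots u_{i-1}a^{2^i}$ divides $\mu$.
\end{proof}

Define $\mu_0:=u_1\cdots u_sa^{2^s}$. The start edge with monomial $\mu_0$ enters $z\mu_0R_s$.
By Lemma~\ref{run}, the path from this vertex reaches $z\mu_0(b/a)^{2^s}P_s$, which is the tail of a stop edge.
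Let $c$ be the sum of the start edge, the edges of the path and the stop edge. The sum telescopes,
so $c$ is a syzygy over $\Z$. It is homogeneous of degree $2^s+s$, and its start entry is $\mu_0$.

Assume that, over some field, $c$ is a combination of syzygies of smaller degree. Comparing start entries, we see that a
proper divisor $\mu$ of $\mu_0$ appears in the start entry of some syzygy $c'$. By Lemma~\ref{chain},
every edge of the path from $z\mu R_s$ appears in $c'$, and this path does not fail.
However, $\mu_0$ does not divide $z\mu$, so the path fails by Lemma~\ref{run}.
This contradiction proves Theorem~\ref{counter}.

\section{The Doubly Exponential Case}\label{dexp}

A faster counter is provided by the work of Mayr and Meyer. For a list of homogeneous polynomials $f_1,\ldots,f_t$,
we grade the relations $\sum h_if_i=0$ by the degree of the products $h_if_i$.
We use the following form of the result of \cite{MM} and \cite{BS}.

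\begin{theorem}[Mayr--Meyer, Bayer--Stillman]\label{mm}
There is a constant $C$ with the following property. For each $s\ge1$ there is a list of at most $Cs$ homogeneous polynomials,
in at most $Cs$ variables and of degrees between $1$ and $C$, such that each is a monomial or a difference of two monomials,
and such that their module of relations over $\Q$ is not generated in degrees less than $2^{2^s}$.
\end{theorem}

\begin{lemma}\label{linear}
There is a constant $C'$ with the following property. For each $s\ge1$ and each field $k$, there is a matrix of linear forms over $\Z$,
with at most $C's$ rows, columns and variables, which has a syzygy over $\Z$ of degree at least $2^{2^s}-1$
that is indecomposable over $k$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_t\in\Z[x]$ be the list from Theorem~\ref{mm}, and let $L\subset\Z[x]^t$ be its module of relations.
The abelian group $\Z[x]/(f_1,\ldots,f_t)$ is obtained from the free abelian group on the monomials by identifying some basis
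elements and setting others to zero, so it is free. Hence the exact sequence
$$0\to L\to\Z[x]^t\to\Z[x]\to\Z[x]/(f_1,\ldots,f_t)\to0$$
splits over $\Z$, and $L_K$ is the module of relations over $K$ for every field $K$.
Let $L'$ be the submodule of $L$ generated in degrees less than $2^{2^s}$. Since $(L/L')_\Q\neq0$, some homogeneous component
of $L/L'$ is a finitely generated abelian group of positive rank. Therefore $(L/L')_k\neq0$.
It follows that some homogeneous element of $L$, of degree at least $2^{2^s}$, is not a combination over $k$ of relations of smaller degree.

It remains to replace the list by a matrix of linear forms. Let $z$ be a new variable. For each $f_i$, introduce an unknown $c_i$.
For each term $\pm x_{j_1}\cdots x_{j_\delta}$ of $f_i$, put $d_0:=c_i$ and introduce further unknowns
$d_1,\ldots,d_{\delta-1}$, subject to the equations
$$z\,d_e=x_{j_e}d_{e-1}\qquad(1\le e\le\delta-1).$$
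Impose one more equation, stating that the sum of the expressions $\pm x_{j_\delta}d_{\delta-1}$,
over all terms of all the $f_i$, is zero. Let $A$ be the matrix of this system, with a zero row added to ensure $r\geq 2$.
The numbers of rows, columns and variables are bounded by a constant multiple of $s$.

Over $\Z$ or over a field, the equations attached to a term force $z^{\delta-1}$ to divide $c_i$.
Their solutions are $d_e=z^{\delta-1-e}x_{j_1}\cdots x_{j_e}h_i$, where $c_i=z^{\delta-1}h_i$ and $h_i$ is an arbitrary polynomial.
The last equation then reads $\sum h_if_i=0$. So the syzygy module of $A$ is $L[z]$ over $\Z$ and $L_k[z]$ over $k$,
with degrees lowered by one. Setting $z=0$ shows that the element of $L$ found above remains indecomposable in $L_k[z]$.
\end{proof}

\begin{corollary}\label{dexp-cor}
Suppose \eqref{hyp} holds and $H$ is a finite group containing $\Z/q\times\Z/q$. Then there is a constant $c>0$,
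depending only on $H$, such that
$$\beta_\Lambda(H,n)\ge2^{2^{c\sqrt n}}$$
for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the matrix of Lemma~\ref{linear}. By \eqref{rankW}, we obtain a $\Lambda G$-lattice
of rank at most $C''q^2s^2$, for an absolute constant $C''$, with Noether number greater than $2^{2^s}$.
Now use Lemma~\ref{induce}, taking $s$ to be the largest integer with $[H:G]\,C''q^2s^2\le n$.
\end{proof}

Over $\Z$, two exponentials are also enough. We use a result of Aschenbrenner \cite[\S 4]{asch}: there is an absolute
constant $C_0$ such that the solution module of any system of $r$ homogeneous linear equations, with coefficients of degree
at most $d$ in a polynomial ring over $\Z$ in $n$ variables, is generated by solutions of degree at most $(2rd)^{2^{C_0n^2}}$.

\begin{theorem}\label{upper}
For every finite group $H$ there is a constant $C_H$ such that $\beta_\Z(H,n)\le2^{2^{C_Hn^2}}$ for all $n\ge1$.
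\end{theorem}

\begin{proof}
Let $W$ be a $\Z H$-lattice of rank $n$. Taking invariants commutes with localisation, so it is enough to bound
the degrees of generators of $T^H$, where $T:=\Z_{(p)}\otimes S(W)$, for each prime $p$.
If $p$ does not divide $|H|$, then $|H|$ is a bound \cite{fleischmann,fogarty}.

Suppose $p$ divides $|H|$, and put $D:=|H|p^n$. The $n$ Dickson invariants form a homogeneous system of parameters
for $T/pT$, have degrees less than $p^n$, and are fixed by $GL_n(\F_p)$.
Lift them to homogeneous elements of $T$, and multiply together the $|H|$ translates of each lift.
This gives invariants $h_1,\ldots,h_n$ of degree at most $D$ which reduce to a homogeneous system of parameters for $T/pT$.
So $T/pT$ has a homogeneous basis over $\F_p[h_1,\ldots,h_n]$, consisting of at most $D^n$ elements of degree at most $nD$.
By Nakayama's lemma, applied in each degree, homogeneous lifts of these elements form a basis of $T$ over the polynomial ring
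$P:=\Z_{(p)}[h_1,\ldots,h_n]$.

Now $T^H$ is the kernel of the $P$-linear map $f\mapsto(gf-f)_{g\in H}$. The matrix of this map has at most $|H|D^n$ rows,
and its entries have degree at most $nD$ in the $h_i$. After clearing denominators, Aschenbrenner's result shows that the kernel
is generated by vectors of degree at most
$$B:=\bigl(2n|H|D^{n+1}\bigr)^{2^{C_0n^2}}$$
in the $h_i$. These vectors are invariants of degree at most $(B+n)D$, and their homogeneous components, together with the $h_i$,
generate $T^H$. Since $p\le|H|$, the stated bound follows.
\end{proof}

\begin{remark}
If $H$ contains $\Z/p^2\times\Z/p^2$ for some prime $p$, then Corollary~\ref{dexp-cor} and Theorem~\ref{upper} place
$\log\log\beta_\Z(H,n)$ between constant multiples of $\sqrt n$ and $n^2$, for large $n$. We have not determined its exact order.
Over $\Z$ our construction needs $p^2$ to divide $q$, so it does not decide whether \eqref{bound} holds for
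integral representations of cyclic groups or of the Klein four group.
\end{remark}

\end{document}
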